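# Sylvan resolutions of lattice ideals: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Miller and Ordog constructed minimal free resolutions of positively graded lattice ideals whose differentials are explicit sums over lattice paths. We give a short, self-contained proof of their theorem, with the same formulas, in both the canonical case and the case of arbitrary characteristic. The resolution is the largest subcomplex of a Koszul complex that is killed by one projection. Two operator identities give its exactness, its freeness and its differential.

## 1. Introduction

Let $k$ be a field, let $R=k[x_1,\dots,x_n]$, and let $L\subseteq\mathbb Z^n$ be a subgroup with $L\cap\mathbb N^n=\{0\}$. Its lattice ideal is
$$I_L=\langle x^u-x^v: u,v\in\mathbb N^n,\ u-v\in L\rangle .$$

**Known results.** Bayer and Sturmfels [BS] constructed a canonical resolution of $R/I_L$ that is generally not minimal. Tchernev [Tc] constructed canonical minimal resolutions of toric rings by an iterative procedure. Eagon, Miller and Ordog [EMO] found closed-form minimal resolutions of all monomial ideals, called *sylvan* resolutions. Li, Miller and Ordog [LMO, Theorem 4.5 and Remark 4.6] extended these to lattice ideals. Their resolution is canonical outside finitely many positive characteristics. After a choice of higher-dimensional spanning trees, it exists over every field.

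The proof in [LMO] takes the main theorems of [EMO] as input, transfers them to the lattice module $M_L$, and descends by the functor of [BS]. The proofs in [EMO] use Eagon's Wall complexes [Ea], Moore–Penrose inverses, and summation formulas for these inverses [Be, BT].

The homological perturbation lemma is an alternative to Wall complexes. Amelotte and Briggs [AB] use it for Stanley–Reisner rings. Han [Ha] uses it for toric substacks, together with Moore–Penrose inverses and the summation formula from [EMO].

**What is new.** The formulas are those of [EMO, LMO]. The contribution is a proof that uses none of the results above.

1. We work directly with $R/I_L$. No monomial case, translation argument or descent theorem is needed.
2. We never identify averages over trees with a pseudoinverse. The only nontrivial fact needed about the two averages $s$ and $\beta$ is that $\beta s=0$.
3. We construct no Wall complex and verify no deformation retraction. The resolution appears as a subcomplex, so its differential squares to zero automatically. The two identities (7) below do the remaining work.

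The outside facts used are Cramer's rule, Dickson's lemma, and the exactness of the Koszul complex of the variables. The same proof covers monomial ideals, and it does not need the torsion-subgroup hypothesis of [EMO, LMO].

**Borrowed ideas.** The Koszul resolution in Step 2 is classical and also underlies [Ea, EMO]. The geometric series in Step 3 is the usual one of perturbation theory. Step 1 is a form of the tree-exchange proof of Kirchhoff's network theorem [NS, CCK]. The subcomplex in Step 4 is modelled on Rumin's subcomplex of the de Rham complex [Ru]; see [GT] for general filtered complexes.

## 2. The theorem

### Modules and simplicial complexes

Let $G$ be a quotient group of $\mathbb Z^n$. Vectors also denote their images in $G$. Let $E\subseteq G$ satisfy $E+\mathbb N^n\subseteq E$ and
$$\{u\in\mathbb N^n: b-u\in E\}\text{ is finite for every }b\in G.\tag{1}$$
Let $M$ be the $G$-graded $R$-module with $k$-basis $\{t^c:c\in E\}$ and action $x_jt^c=t^{c+e_j}$.

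The main case is $G=\mathbb Z^n/L$ with $E$ the image of $\mathbb N^n$, which gives $M=R/I_L$. To check (1), note that the fibre of $\mathbb N^n\to G$ over $b$ is an antichain, since $L\cap\mathbb N^n=\{0\}$. It is finite by Dickson's lemma, and every $u$ in (1) lies below one of its elements. Taking $G=\mathbb Z^n$ instead gives all monomial ideals, and also the lattice module $M_L$, for which $E=L+\mathbb N^n$.

For $b\in G$, the *Koszul simplicial complex* is
$$K^b=\Big\{\tau\subseteq\{1,\dots,n\}: b-\sum_{j\in\tau}e_j\in E\Big\}.$$
It has no faces unless $b\in E$. Let $C$ be the direct sum of the reduced chain complexes of all the $K^b$ over $k$. Its basis elements are written $[b,\tau]$, or just $\tau$, and
$$\partial[b,\tau]=\sum_{j\in\tau}\varepsilon(j,\tau)\,[b,\tau\setminus j],\qquad \varepsilon(j,\tau)=(-1)^{\#\{p\in\tau\,:\,p<j\}}.$$
We put $[b,\tau]$ in homological degree $|\tau|$ and $G$-degree $b$. Write $Z$, $B$, $H$ for the cycles, boundaries and homology of $C$. Thus $H_i=\bigoplus_b\widetilde H_{i-1}(K^b;k)$.

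### Trees and their weights

The following notions from [EMO] refer to a single complex $K^b$, so in this subsection $C_i$ and $B_i$ denote its chains and boundaries. Let $S$ and $T$ be sets of faces of degree $i$.

- $T$ is a *shrubbery* if $\partial:kT\to B_{i-1}$ is bijective. Let $s_T:B_{i-1}\to kT$ be the inverse.
- $S$ is a *stake set* if the coordinate projection $B_i\to kS$ is bijective. Let $\beta_S:C_i\to B_i$ send a chain to the unique boundary with the same coefficients on $S$.

For each $b$ and $i$, we assign weights $\mu(T)$ to shrubberies and $\nu(S)$ to stake sets by one of two rules.

**(A) Communities.** Choose one shrubbery $T$ and one stake set $S$ of degree $i$ with $S\cap T=\varnothing$. Give them weight $1$ and all others weight $0$. Such a choice for all $i$ is a *community* in $K^b$.

Communities exist over every field. For any shrubbery $T$ we have $kT\cap B_i=0$. Hence $B_i$ projects injectively to the coordinates outside $T$, and some subset of these coordinates is a stake set.

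**(B) Canonical weights.** Let $\det T$ and $\det S$ be the determinants of the two bijections above, in fixed bases of $B_{i-1}$ and $B_i$. Empty determinants equal $1$. Put
$$\mu(T)=\frac{(\det T)^2}{\sum_{T'}(\det T')^2},\qquad \nu(S)=\frac{(\det S)^2}{\sum_{S'}(\det S')^2},$$
assuming that all denominators are nonzero in $k$. Neither this assumption nor the weights depend on the bases. Section 4 checks that the assumption holds under the hypothesis of [LMO].

### Fences

A *path* from $b$ is a word $\lambda=(j_1,\dots,j_\ell)$ in $\{1,\dots,n\}$ with $\ell\ge1$. It visits $b_0=b$ and $b_m=b_{m-1}-e_{j_m}$. Put $x^\lambda=x_{j_1}\cdots x_{j_\ell}$. Once $b$ is lifted to $\mathbb Z^n$, these words are exactly the saturated decreasing lattice paths from the lift.

Let $\tau\in K^b$ have degree $i$. A *hedgerow* on $\lambda$ consists of:

- a stake set $S_0$ of degree $i$ in $K^{b_0}$;
- for $0<m<\ell$, a stake set $S_m$ of degree $i-1$ and a shrubbery $T_m$ of degree $i$ in $K^{b_m}$;
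- a shrubbery $T_\ell$ of degree $i-1$ in $K^{b_\ell}$.

A *chain-link fence* $\varphi$ from $\tau$ to $\sigma\in K^{b_\ell}$ is a hedgerow together with faces
$$\tau_0,\ \sigma_1,\ \tau_1,\ \dots,\ \sigma_{\ell-1},\ \tau_{\ell-1},\ \sigma_\ell .$$
Here $\tau_m,\sigma_m\in K^{b_m}$, $|\tau_m|=i$, $j_m\in\tau_{m-1}$ and $\sigma_m=\tau_{m-1}\setminus j_m$. Write $\langle\rho,c\rangle$ for the coefficient of a face $\rho$ in a chain $c$. The weight of $\varphi$ is
$$
\begin{aligned}
w(\varphi)={}&\nu(S_0)\,\langle\tau_0,(1-\beta_{S_0})\tau\rangle\ \prod_{m=1}^{\ell}\varepsilon(j_m,\tau_{m-1})\\
&\times\prod_{m=1}^{\ell-1}\mu(T_m)\nu(S_m)\,\langle\tau_m,s_{T_m}\beta_{S_m}\sigma_m\rangle\\
&\times\mu(T_\ell)\,\langle\sigma,(1-s_{T_\ell}\partial)\sigma_\ell\rangle .
\end{aligned}\tag{2}
$$
Let $\Phi_{\sigma\tau}(\lambda)$ be the set of these fences. Define an $R$-linear map $D$ on $R\otimes_kC$ by
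$$D[b,\tau]=\sum_{\lambda}x^\lambda\sum_{\sigma\in K^{b_\ell}}\ \sum_{\varphi\in\Phi_{\sigma\tau}(\lambda)}w(\varphi)\,[b_\ell,\sigma].\tag{3}$$
The sum is finite by (1).

**Theorem 1.** *Under either rule (A) or (B), the map $D$ kills $B$ and takes values in $R\otimes Z$. The induced map on $R\otimes H$ is the differential of a minimal $G$-graded free resolution of $M$, whose $i$-th term is*
$$\bigoplus_{b\in G}\widetilde H_{i-1}(K^b;k)\otimes_kR(-b).$$
*In particular, this holds for $M=R/I_L$.*

## 3. Proof of Theorem 1

### Step 1. The two averages

In each complex and degree, put
$$s=\sum_T\mu(T)s_T,\qquad \beta=\sum_S\nu(S)\beta_S .$$
This defines maps $s:B\to C$ and $\beta:C\to B\subseteq C$. We claim that
$$\partial s=1_B,\qquad \beta|_B=1_B,\qquad \beta s=0.\tag{4}$$
The first two identities hold for each $s_T$ and $\beta_S$, and each family of weights sums to $1$. Under (A), the third holds because $S\cap T=\varnothing$.

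For (B), consider any matrix $A$ with $r\geq 1$ independent rows. For each set $T$ of columns with $A_T$ invertible, let $P_T$ be the square matrix whose rows indexed by $T$ form $A_T^{-1}A$ and whose other rows vanish. By Cramer's rule, with $U=T\setminus\rho$,
$$\sum_T(\det A_T)^2\,(P_T)_{\rho\tau}=\sum_{|U|=r-1}\det(A_U,A_\rho)\det(A_U,A_\tau).$$
Sets $U$ that do not arise from any $T\ni\rho$ contribute zero on the right. The right side is symmetric in $\rho$ and $\tau$, so $\sum_T(\det A_T)^2P_T$ is a symmetric matrix.

If $A$ is the matrix of $\partial:C_i\to B_{i-1}$, then $P_T=s_T\partial$. If the rows of $A$ form a basis of $B_i$, then $P_S=\beta_S^{\top}$. Hence $s\partial$ and $\beta$ are symmetric matrices (when $r=0$, the matrix in question is zero). Since $\partial\beta=0$,
$$\beta s\partial=(s\partial\beta)^\top=0 .$$
As $\partial$ maps onto $B$, this proves (4).

Put $h=s\beta$ and $\zeta=1-s\partial$. Then $\zeta$ fixes cycles, and (4) gives
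$$\partial h=\beta,\qquad \beta\partial=\partial,\qquad \beta h=0,\qquad \zeta h=0,\qquad \partial\zeta=0.\tag{5}$$
Extend $\partial,\beta,h,\zeta$ to $R$-linear maps on $X=R\otimes_kC$.

### Step 2. The Koszul resolution

Define $R$-linear maps on $X$ by
$$\delta[b,\tau]=\sum_{j\in\tau}\varepsilon(j,\tau)\,x_j\,[b-e_j,\tau\setminus j],\qquad d=\delta-\partial .$$
We claim that $(X,d)$ is a $G$-graded free resolution of $M$.

Sending $[b,\tau]$ to $t^{\,b-\sum_{j\in\tau}e_j}\otimes\bigwedge_{j\in\tau}e_j$ identifies $X$ with $(R\otimes_kM)\otimes_k\bigwedge k^n$. On $R\otimes_kM$, write $x_j$ and $t_j$ for the actions of the $j$-th variable on the first and second factors. Then $\delta$ and $d$ are the Koszul differentials of the sequences $(x_j)$ and $(x_j-t_j)$.

The substitution $x_j\mapsto x_j-t_j$ is a $k$-linear automorphism of $R\otimes_kM=M[x_1,\dots,x_n]$, with inverse $x_j\mapsto x_j+t_j$. It carries $\delta$ to $d$. The complex $(X,\delta)$ is the Koszul complex of the variables of $R$, tensored over $k$ with $M$, so it is exact in positive degrees. Hence so is $(X,d)$. Finally, $H_0(X,d)=R\otimes_RM=M$.

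### Step 3. The fence sum is a geometric series

The operator $h\delta$ preserves both gradings. Each term of $(h\delta)^m[b,\tau]$ is a multiple of some $x^u[b-u,\rho]$ with $|u|=m$ and $b-u\in E$. By (1), there are no such terms for large $m$. Thus
$$\Gamma=\sum_{m\ge0}(h\delta)^m=(1-h\delta)^{-1}$$
is a graded automorphism of $X$.

In (3), the sets $S_m$ and $T_m$ vary independently. Summing over them replaces $\beta_{S_m}$ by $\beta$ and $s_{T_m}$ by $s$. Summing over $j_m$, with its factor $\varepsilon(j_m,\tau_{m-1})x_{j_m}$, gives $\delta$. Summing over the faces is matrix multiplication. Therefore
$$D=\sum_{\ell\ge1}\zeta\delta(h\delta)^{\ell-1}(1-\beta)=\zeta\,\delta\,\Gamma\,(1-\beta).\tag{6}$$
Since $1-\beta$ kills $B$ and $\partial\zeta=0$, the first assertion of the theorem follows.

### Step 4. The minimal subcomplex

By (5), we have $\beta h=0$ and $\beta d=\beta\delta-\partial=-\partial(1-h\delta)$. Hence
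$$\boxed{\ \beta\,\Gamma=\beta,\qquad \beta d\,\Gamma=-\partial .\ }\tag{7}$$
Consider the largest subcomplex of $(X,d)$ killed by $\beta$:
$$F=\{v\in X:\ \beta v=0,\ \beta dv=0\}.$$

**$F$ resolves $M$.** For $v\in X$, put $v'=v+d\Gamma hv$. Then $dv'=dv$, and (7) gives $\beta v'=\beta v-\partial hv=0$. So $v'\in F$ whenever $dv\in F$. In particular, every cycle of $(X,d)$ is homologous to a cycle in $F$, and every element of $F$ that bounds in $X$ bounds in $F$. The inclusion $F\subseteq X$ is therefore an isomorphism on homology.

**$F$ is free on $H$.** By (7), $\Gamma z\in F$ if and only if $\beta z=0$ and $\partial z=0$. So $\Gamma$ maps $R\otimes(Z\cap\ker\beta)$ isomorphically onto $F$. Since $\beta$ is a projection onto $B\subseteq Z$, the map $1-\beta$ identifies $H$ with $Z\cap\ker\beta$. We obtain a graded isomorphism
$$R\otimes H\longrightarrow F,\qquad \overline z\longmapsto\Gamma(1-\beta)z,$$
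where the bar denotes the class of a $\partial$-cycle. Its inverse is $v\mapsto\overline{\zeta v}$, because $\zeta\Gamma=\zeta$ by (5) and $\zeta$ fixes cycles.

**Its differential is $D$.** Transported to $R\otimes H$, the differential $d=\delta-\partial$ becomes
$$\overline z\longmapsto\overline{\zeta(\delta-\partial)\Gamma(1-\beta)z}=\overline{Dz}.$$
The equality follows from (6), since $\zeta\partial=\partial$ takes values in $R\otimes B$.

Every monomial $x^\lambda$ in (3) is nonconstant, so the resolution is minimal. ∎

**Remark.** The proof describes the sylvan resolutions without any sums. Under (A), $F$ consists of the $v$ such that neither $v$ nor $dv$ involves a face from a chosen stake set. Under (B), $\beta$ is a symmetric projection onto $B$, so $\ker\beta=\ker\partial^\top$ and
$$F=\{v:\partial^\top v=\partial^\top dv=0\}.$$

## 4. The statement of Li, Miller and Ordog

We now check that Theorem 1 contains their result in its original form.

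**The hypothesis.** They call $k$ *torsionless* for a simplicial complex if, for every $i$, its characteristic divides none of the following positive integers:

- the order of the torsion subgroup of $C_i^{\mathbb Z}/B_i^{\mathbb Z}$;
- the two denominators in (B), computed over $\mathbb Q$ in $\mathbb Z$-bases of the integral boundary groups.

The first condition says that $B_i^{\mathbb Z}\otimes k\to C_i$ is injective, so an integral basis gives a basis of $B_i$. Each denominator can be summed over all sets of faces of the appropriate size, because the extra determinants vanish. Our denominators are therefore the images of theirs in $k$, and rule (B) applies.

There are finitely many simplicial complexes on $n$ vertices. Hence (B) applies in characteristic $0$ and outside a finite set of primes depending only on $n$.

**The weights.** The three kinds of chains in (2) are the *hedge rim*, *shrub* and *circuit* of [EMO, §2]. Fences with a zero coefficient are omitted there, which does not change the sum.

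Under (B), $w(\varphi)$ is their weight $w_\varphi$ divided by their normalizing constant for $\lambda$, which is the product of the denominators in (2). Under (A), only the hedgerow supplied by the communities contributes, and $w(\varphi)$ is their $w^k_\varphi$. Thus (3) gives both formulas of [LMO, Remark 4.6]. Contributions whose endpoints lie in the same coset of $L$ are added, as in [LMO, §5].

The contribution of a path depends only on the complexes along it and, under (A), on their communities. Rule (B) involves no choices.

**Corollary 2** ([LMO, Theorem 4.5]). *Either let $k$ be torsionless for the Koszul simplicial complexes of $M_L$ and use rule (B), or let $k$ be arbitrary and use rule (A) with one community for each coset of $L$. Then (3) defines a minimal $\mathbb Z^n$-graded $R[L]$-free resolution $\mathbf F$ of $M_L$. Moreover, $\mathbf F\otimes_{R[L]}R$ is a minimal $\mathbb Z^n/L$-graded $R$-free resolution of $R/I_L$.*

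*Proof.* Theorem 1 for $M_L$ gives $\mathbf F$. The complex $K^b$ for $M_L$ equals the complex $K^{b+L}$ for $R/I_L$, and its weights depend only on $b+L$. So (3) commutes with the translations $[b,\tau]\mapsto[b+g,\tau]$ for $g\in L$. These permute the degrees freely, so $\mathbf F$ is a complex of free $R[L]$-modules.

Tensoring with $R$ identifies translates. It turns formula (3) for $M_L$, term by term, into formula (3) for $R/I_L$. Theorem 1 for $R/I_L$ finishes the proof. ∎

The printed statement in [LMO] calls the tensor product a resolution of $M_L$. Their introduction and proof show that $R/I_L$ is meant. Deleting the term $R$ in homological degree $0$ gives the resolution of $I_L$.

## 5. An example

Take $k=\mathbb Q$ and $L=\ker(4\ 3\ 5)$, so that $G=\mathbb Z$ and $E=\{0,3,4,5,\dots\}$. Write $v_1,v_2,v_3$ for the vertices and $v_{12},v_{13},v_{23}$ for the edges. Then $K^{14}$ is a hollow triangle, $K^{11}$ has facets $v_{12},v_{23}$, and $K^8$ has facets $v_1,v_{23}$.

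The only path from $14$ to $8$ is $(2,2)$, and $\beta$ vanishes on the edges of $K^{14}$. Along this path, omitting the factor $x_2^2$, formula (6) gives
$$v_{12}\ \overset{\delta}{\longmapsto}\ -v_1\ \overset{h}{\longmapsto}\ \tfrac23v_{12}+\tfrac13v_{23}\ \overset{\delta}{\longmapsto}\ -\tfrac23v_1+\tfrac13v_3\ \overset{\zeta}{\longmapsto}\ \tfrac19(-5v_1+v_2+4v_3).$$
After reversing the orientation of the edge, this is the column $(5/9,-1/9,-4/9)$ that appears in [LMO, §5].
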